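\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\Large\bf Can the Surface Magnetization or the Interface Tension Jump in the Random Temperature Ising Ferromagnet?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Ising ferromagnet with independent random couplings, for which a Gaussian variational calculation has predicted a first-order onset of ferromagnetism. We prove that in every dimension $D\ge2$, and for any strength of the disorder, the semi-infinite system orders continuously: its magnetization and its Edwards-Anderson parameter vanish at the transition, at every depth. We deduce that the interface tension of the infinite system is zero at the bulk critical temperature, and tends to zero as this temperature is approached from below. This excludes a first-order transition into a ferromagnet whose domain walls have a positive cost per unit area. The continuity of the bulk magnetization itself is not established.
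\end{abstract}

\section{Introduction}

The Ising ferromagnet with a random local transition temperature is the standard example of a system whose critical behavior is changed by impurities. Its renormalization group description \cite{rg} presupposes a continuous transition. This premise was questioned by Tarjus and Dotsenko \cite{TD}, following Ma and Rudnick \cite{MR}. They applied a Gaussian variational approximation to the replicated Ginzburg-Landau Hamiltonian and reached two conclusions for $D\le4$ and finite disorder. The paramagnet should first turn into a spin glass, and the ferromagnet should then appear through a {\it first-order} transition.

Much is known about the first conclusion. Sherrington \cite{S} had already objected to such a phase. Krzakala, Ricci-Tersenghi, Sherrington and Zdeborov\'a \cite{K} later proved that the spin-glass susceptibility is bounded by the ferromagnetic one. Frozen spins without spontaneous magnetization are also impossible, because $|\la\sigma_x\ra|\le\la\sigma_x\ra^+$ in every Gibbs state.

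These inequalities give no information about the order of the transition. For the pure model, continuity was proved by Aizenman, Duminil-Copin and Sidoravicius \cite{ADS}, and the pure semi-infinite system is treated in \cite{FP,G}. The proof in \cite{ADS} needs reflection positivity, which disorder destroys. The rounding theorem of Aizenman and Wehr \cite{AW} is confined to $D\le2$. The recent proofs of continuity for percolation and for random-cluster models with $1<q<2$ \cite{perc} concern homogeneous systems. To our knowledge, no published result excludes an ordinary first-order transition in the disordered Ising ferromagnet in $D=3$ or $D=4$.

At such a transition the two ordered states appear with a positive interface tension, as is known to happen in the Potts model with many states \cite{LMR}. We prove here that this cannot occur in the random Ising ferromagnet. The main step is to show that the semi-infinite system has a continuous transition. The interface tension of the bulk is then bounded by the surface magnetization. There is no small parameter, and the results hold for all $D\ge2$. They fall short of proving that the {\it bulk magnetization} is continuous; Section 5 describes the possibility that is left.

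Our geometric strategy comes from Barsky, Grimmett and Newman \cite{BGN}, who proved the half-space theorem for independent percolation. The seeds, the bricks, the balance between the top and the sides of a brick, and the steering are their ideas. Related block constructions for Ising models are due to Bodineau and Wouts \cite{BW}.

Two difficulties are absent in percolation. First, spontaneous magnetization gives information only about a block whose boundary spins are frozen, whereas the next block provides a fluctuating and strongly correlated boundary. Second, conditioning on a thermal cluster biases the couplings everywhere, so that the averaged measure has no Markov property. We overcome both with a concavity property of the effective field. It lets us select contact points from the couplings of one block alone, without exploring any thermal cluster. The percolation estimate that contacts are numerous is replaced by an argument based on the Lee-Yang theorem.

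Section 2 contains the definitions, the theorem and the inequalities that we use. The semi-infinite system is studied in Section 3, and the transition point in Section 4. Section 5 discusses the scope of the result. The concavity inequality, the Lee-Yang argument and the geometric construction are given in Appendices A, B and C.

\section{General formalism}

We consider spins $\sigma_x=\pm1$ on $\mathbb Z^D$, $D\ge2$, with the nearest-neighbor Hamiltonian
\begin{equation}
\mathcal H=-\sum_{\la xy\ra}J_{xy}\sigma_x\sigma_y .
\end{equation}
The couplings $J_e\ge0$ are independent and identically distributed. A bar denotes the average over them, and we assume only that $0<\ol J<\infty$. In particular, bond dilution is allowed. At inverse temperature $\beta$ we write $K_e=\beta J_e$ and $p=\ol{\tanh\beta J}$.

Let $\beta_c$ be the threshold above which the averaged magnetization of the plus state is positive. We suppose that it is finite. In the half-space $\mathbb H=\{x_D\ge0\}$, with a free surface and plus boundary conditions at infinity, define
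\begin{equation}
m_z=\ol{\la\sigma_x\ra^+_{\mathbb H}}\;,\qquad
q_z=\ol{(\la\sigma_x\ra^+_{\mathbb H})^2}\qquad(x_D=z).
\end{equation}
Thus $m_0$ is the surface magnetization. The interface tension of the bulk is
\begin{equation}
\Gamma(\beta)=\limsup_{N\to\infty}\frac{\ol{\ln(Z_N^{+}/Z_N^{\pm})}}{(2N+1)^{D-1}} .
\end{equation}
Here $Z_N^+$ is the partition function of $[-N,N]^D$ with all exterior spins equal to $+1$. In $Z_N^\pm$ the exterior spins with $x_D<0$ are reversed.

\noindent{\bf Theorem.} {\it
{\rm(i)} The set of $\beta$ for which $m_0(\beta)>0$ is open. It is therefore an interval $(\beta_s,\infty)$, with $\beta_s\ge\beta_c$.

{\rm(ii)} For $\beta\le\beta_s$, and in particular at $\beta_c$, the half-space almost surely has a unique Gibbs state. For every $z$, both $m_z$ and $q_z$ tend to zero as $\beta\downarrow\beta_s$.

{\rm(iii)} For every $\beta$ one has $0\le\Gamma(\beta)\le2\beta\ol J\,m_0(\beta)$. Consequently
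\begin{equation}
\Gamma(\beta_c)=0\qquad\mbox{and}\qquad\lim_{\beta\downarrow\beta_c}\Gamma(\beta)=0 .
\end{equation}}

By a {\it system} we mean a finite subgraph of the lattice, with its random couplings and with non-random fields $t_x\in[0,\infty]$. An infinite field freezes a spin to $+1$. A set $S$ of sites is {\it wired} if its spins are constrained to share one value $\sigma_S$. For a wired set on which no field acts, put
\begin{equation}
M=\la\sigma_S\ra=\tanh h,\qquad
\zeta=e^{-2h}=\frac{1-M}{1+M},\qquad \pi=1-\ol M .
\end{equation}
We call $h$ the effective field. By the Griffiths inequalities it increases with every coupling and every field. Clearly $\ol\zeta\le\pi\le2\ol\zeta$.

It is shown in Appendix A that $\partial^2h/\partial t_x\partial t_y\le0$ for all $x,y$. Hence, for non-negative field configurations,
\begin{equation}\label{conc}
h(t+t'+t'')-h(t+t')\le h(t+t'')-h(t).
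\end{equation}
This has two consequences. Since $h(0)=0$, we have $\zeta(t+t')\ge\zeta(t)\zeta(t')$. Both factors decrease with the independent couplings, so the Harris inequality gives
\begin{equation}\label{root}
\ol{\zeta(t+t')}\ \ge\ \ol{\zeta(t)}\ \ \ol{\zeta(t')} .
\end{equation}

For the second consequence, let $Y=\{1,\dots,k\}$ label disjoint groups of sites. Let $h(X)$ be the effective field when the groups in $X\subset Y$ are frozen and no other field acts. Set $\lambda_i=h(\{1,\dots,i\})-h(\{1,\dots,i-1\})\ge0$. Adding the elements of $X$ in increasing order and using (\ref{conc}), we obtain
\begin{equation}\label{greedy}
h(X)\ge\sum_{i\in X}\lambda_i\quad\mbox{for all }X\subset Y,
\qquad\sum_{i\in Y}\lambda_i=h(Y).
\end{equation}
This is Edmonds' construction for submodular functions \cite{E}.

We also use the Fortuin-Kasteleyn (FK) representation, in which a field $t_x$ is an edge of strength $t_x$ from $x$ to a ghost vertex. The following facts are standard \cite{Gr}. The magnetization $M$ is the probability that $S$ is connected to the ghost. Increasing events become more likely when edges are added or strengthened, or when sites are wired. Conditioning on some edges amounts to contracting the open ones and deleting the closed ones. Finally, given all the other edges, an edge of strength $K$ is open with probability between $\tanh K$ and $1-e^{-2K}$. These facts yield two comparison rules.

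\noindent(R1) The probability of an increasing event can only decrease if some edges are drawn independently, each open with probability $\tanh K_e$, and the rest are drawn from the conditional measure. The conditional measure does not involve the couplings of the selected edges. After averaging, selected lattice edges are therefore open independently with probability $p$, independently of all the other couplings.

\noindent(R2) Suppose that a field $t$ acts on disjoint groups of at most $n$ sites each, possibly in addition to other fields. Remove it, and instead freeze each group independently with probability at least $1-e^{-2nt}$. Then the mean of $M$ can only increase.

\section{Phase diagram of the semi-infinite system}

In this section we prove part (i). We fix $\beta$ with $m_0(\beta)>0$ and a small number $\eta<1/4$, whose value depends only on $D$ and is chosen in Section 3.4. We first derive finitely many strict inequalities for finite systems. We then show that these inequalities imply order.

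\subsection{Seeds and weak fields}

A {\it seed} is a wired $(D-1)$-dimensional cube of side $2r+1$, with $r\ge1$. The {\it brick} $B(L,H)$ is the box
\begin{equation}
\{x:\ |x_i|\le L\ (i<D),\ \ 1\le x_D\le H\},
\end{equation}
together with the seed centered at the origin in the plane $x_D=0$. The seed is attached to the box by its vertical edges. The {\it top} is the face $x_D=H$, and the {\it sides} are the faces $|x_i|=L$. Let $z(L,H;u,v)$ be the value of $\ol\zeta$ for the seed when a field $u$ acts on the top and an additional field $v$ acts on the sides.

We claim that $r$ can be chosen so that
\begin{equation}\label{seed}
z(L,H;\infty,\infty)\le\eta\qquad\mbox{for all }L>r,\ H\ge1 .
\end{equation}
By monotonicity it is enough to treat large bricks. Let $\theta_R\downarrow m_0$ be the averaged magnetization at the center of the free face of a half-box of radius $R$, with plus conditions on its other faces. Undo the wiring of the seed, so that each of its sites hangs from a single edge. If $r$ is large, we can choose $k$ of these sites so that the half-boxes of radius $R$ above them are disjoint.

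Let $\mathcal N$ count those connected to the ghost. In the averaged FK measure, $\mathcal N$ has mean at least $kp\,m_0$. Freezing the boundaries of the half-boxes shows that its second moment is at most $k+k^2p^2\theta_R^2$. Therefore
\begin{equation}
{\rm Prob}(\mathcal N\ge1)\ge\frac{p^2m_0^2}{p^2\theta_R^2+1/k},
\end{equation}
which exceeds $1-\eta$ for large $R$ and $k$. Restoring the wiring gives (\ref{seed}).

With $r$ fixed, put $n=(4r+1)^{D-1}$. Choose $t>0$ so small that
\begin{equation}\label{t}
1-e^{-2nt}\le p^{Dn}
\end{equation}
at all inverse temperatures not less than $\beta/2$.

On a distant boundary this weak field is almost as effective as an infinite one. Precisely, we prove in Appendix B that there is an $n_0\ge2r+1$ such that
\begin{eqnarray}
z(L,H;t,t)&\le&2\eta\qquad(L,H\ge n_0),\label{w1}\\
\limsup_{L\to\infty}z(L,H;t,0)&\le&4\eta\qquad(H\ge n_0).\label{w2}
\end{eqnarray}

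\subsection{Choice of the bricks}

Put $\epsilon=2\sqrt\eta$, so that $4\eta<\epsilon<1$. For $H\ge n_0$ let $L(H)$ be the smallest $L\ge n_0$ with $z(L,H;t,0)\le\epsilon$. It is finite by (\ref{w2}).

Moreover, $L(H)\to\infty$ as $H\to\infty$. Indeed, the averaged FK measure is dominated by independent percolation of density $1-\ol{e^{-2\beta J}}<1$. A long brick of fixed width is therefore cut by a closed cross-section with probability tending to one.

Fix $H\ge n_0$ with $L(H)>n_0$. Let $L$ be the maximum of $L(H')$ over $H\le H'\le2H$, attained at $H^*$. Since $z(L,H';t,0)$ decreases with $L$, it is at most $\epsilon$ for all these $H'$. If $n_0\le\ell<L$, then $z(\ell,H^*;t,0)>\epsilon$. Hence (\ref{root}) and (\ref{w1}) give
\begin{equation}
z(\ell,2H;0,t)\le z(\ell,H^*;0,t)\le2\eta/\epsilon\le\epsilon .
\end{equation}

The {\it top window} of a brick is the part of its top where $x_1,\dots,x_{D-1}\ge0$. The {\it side window} of $B(\ell,2H)$ is the part of the face $x_1=\ell$ where $x_2,\dots,x_{D-1}\ge0$. The top and the sides are each covered by at most $\nu=(D-1)2^{D-1}$ symmetric images of the corresponding window. By (\ref{root}) and the symmetry of the disorder distribution, a field $t$ on a single window gives $\ol\zeta\le\epsilon^{1/\nu}$. With $\delta=3\epsilon^{1/\nu}$ we arrive at the conditions
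\begin{equation}\label{crit}
\begin{array}{l}
\pi<\delta\ \mbox{ for the top window of }B(L,H'),\quad H\le H'\le2H,\\[1mm]
\pi<\delta\ \mbox{ for the side window of }B(\ell,2H),\quad n_0\le\ell<L .
\end{array}
\end{equation}
Here and below, the value of $\pi$ for a window refers to the field $t$ acting on that window only.

These are finitely many strict inequalities between continuous functions of the temperature. They still hold, with the same $r,t,L,H$, at some $\beta'\in[\beta/2,\beta)$. For the rest of Section 3 we work at $\beta'$ and use only (\ref{t}) and (\ref{crit}).

\subsection{Gluing}

More generally, a window is a rectangle in a face of a box, with at least $2r+1$ sites along each of its sides. Translate it by one lattice spacing out of the box. Cut the translate into rectangular {\it tiles} whose sides have between $2r+1$ and $4r+1$ sites, and select a seed in each tile.

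The {\it connectors} of a tile are its internal edges and the edges that join it to the window. A tile has at most $n$ sites and at most $Dn$ connectors.

For a family $\mathcal T$ of disjoint sets in a system $O$, wire each set separately. Let $\pi_O(\mathcal T)$ be the averaged probability that none of them is connected to the ghost, with $\pi_O(\emptyset)=1$. This quantity can only increase if we discard sets, replace tiles by their seeds, or remove edges or fields from $O$.

\noindent{\bf Lemma.} {\it
Let $B_1,\dots,B_k$ be disjoint boxes with attached seeds $S_j$ and no fields. Let each $B_j$ have two windows $A_j^\pm$, equal or disjoint, with $\pi\le\kappa$ for each. Suppose that distinct tiles are disjoint and lie outside all the $B_j$. Let $O$ be a system that contains the sites of all the tiles, but no connector and no site of any $B_j$. Let $G$ be the union of $O$, the $B_j$ and the connectors.

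Then there are independent random families of tiles $\mathcal T_j$ such that
\begin{equation}\label{glue}
\pi_G(\{S_1,\dots,S_k\})\le\mathbb E\,\pi_O(\mathcal T_1\cup\dots\cup\mathcal T_k).
\end{equation}
Each $\mathcal T_j$ is empty with probability at most $4\sqrt\kappa$. Otherwise it contains a tile of $A_j^+$ and a tile of $A_j^-$.}

\noindent{\it Proof.}
Apply (R1) to the connectors. Let $Y$ be the set of tiles all of whose connectors are open, and close all the other connectors. The tiles belong to $Y$ independently, each with probability at least $p^{Dn}$.

Given $Y$, the FK configuration in $O$ dominates that of $O$ alone with each tile of $Y$ wired. Let $X\subset Y$ be the set of tiles connected to the ghost in the latter measure. Let $M_j(X)=\tanh h_j(X)$ refer to $B_j$ alone, with the window sites adjacent to the tiles of $X$ frozen. Given the configuration in $O$, the measure in the boxes dominates the product of the measures frozen in this way. Therefore
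\begin{equation}\label{g1}
\pi_G(\{S_j\})\le\mathbb E\prod_j\bigl(1-M_j(X)\bigr),
\end{equation}
where $\mathbb E$ averages over the couplings, $Y$ and $X$.

Let $Y_j^\pm$ be the tiles of $Y$ that belong to $A_j^\pm$. Put $h_j^\pm=h_j(Y_j^\pm)$ and $h_j^*=\min(h_j^+,h_j^-)$. With probability $1-\tanh(h_j^*/2)$ take $\mathcal T_j=\emptyset$. Otherwise draw one tile from each of $Y_j^+$ and $Y_j^-$, with probabilities proportional to the weights in (\ref{greedy}), and let $\mathcal T_j$ consist of these tiles. These choices use only the couplings of $B_j$, the sets $Y_j^\pm$ and fresh randomness. They are thus independent for different $j$.

By (R2) and (\ref{t}), $\mathbb E[1-\tanh h_j^\pm]\le\kappa$. Since $1-\tanh(h/2)\le2e^{-h}\le2\sqrt{1-\tanh h}$, the probability that $\mathcal T_j$ is empty is at most $4\sqrt\kappa$.

Now fix the couplings, $Y$, and an arbitrary $X\subset Y$. Let $w_j$ be the probability that at least one of the two drawn tiles lies in $X$. One of the two draws falls in $X$ with probability at least $w_j/2$. So (\ref{greedy}) gives $h_j(X)\ge h_j^*w_j/2$. By the concavity of $\tanh$,
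\begin{equation}\label{g2}
M_j(X)\ge w_j\tanh(h_j^*/2)={\rm Prob}(\mathcal T_j\cap X\ne\emptyset).
\end{equation}
If $h_j^*=0$, the last probability is zero and there is nothing to prove.

It follows that the right side of (\ref{g1}) is at most the probability that $X$ misses $\mathcal T=\bigcup_j\mathcal T_j$. Given $Y$, the family $\mathcal T\subset Y$ is independent of the couplings and the configuration in $O$. Undoing the wiring of the tiles of $Y\setminus\mathcal T$ bounds the conditional probability of this event by $\pi_O(\mathcal T)$. This proves (\ref{glue}). $\Box$

We shall apply the lemma repeatedly to {\it chains}. A chain is a rule that attaches a brick with a window to the initial seed, then a brick with a window to the seed of each of the resulting tiles, and so on. Every branch ends after at most $k$ bricks, and its last window carries the field $t$.

Along each branch we require every brick, and its layer of tiles, to avoid all the earlier bricks and layers of tiles. The only exception is that a brick's seed lies in the preceding layer. Different branches may overlap.

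If $\pi\le\kappa\le1$ for every window used, then the union of all branches satisfies
\begin{equation}\label{chain}
\pi\le4k\sqrt\kappa .
\end{equation}
To see this, argue backwards from the last bricks. At each brick apply the lemma with one box and equal windows, taking for $O$ the tile sites together with all the continuations. Each application adds at most $4\sqrt\kappa$ to the largest value of $\pi$ among the continuations.

\subsection{Propagation of order}

Put $\rho=\max(L,H)$ and $b=60\rho$. In Appendix C we construct a chain of at most 19 of the bricks in (\ref{crit}) which stays in $B(b,17H)$ and ends in the window
\begin{equation}\label{W}
W=\{x_D=17H,\ \ \rho\le x_1\le b,\ \ 0\le x_i\le b\ \ (1<i<D)\}.
\end{equation}
By (\ref{chain}), $\pi\le\delta_1=76\sqrt\delta$ for $W$. The same is true for its reflections in the horizontal coordinates. We call this an elementary move.

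Next put $\Delta=400(17H+1)$ and consider the {\it block} $[-5b,5b]^{D-1}\times[1,\Delta-1]$. A seed beneath it is {\it admissible} if its center satisfies $|x_1|\le4b$ and $|x_i|\le b$ for $1<i<D$. On the top of the block take the two windows
\begin{equation}
A^\pm=\{|x_1\mp3b|\le b,\ \ |x_i|\le b\ \ (1<i<D)\}.
\end{equation}

Starting from an admissible seed, stack 400 elementary moves. Direct each move, in every horizontal coordinate, towards the center of $A^+$. A coordinate within distance $b$ of its target remains so. The distance in the first coordinate is initially at most $7b$. It drops by at least $\rho$ per move until it is at most $b$, which takes at most 360 moves. All the moves stay inside the block, and the last window lies in $A^+$. The same argument applies to $A^-$. Hence, for both windows and every admissible seed,
\begin{equation}
\pi\le\delta_2=1600\sqrt{\delta_1}.
\end{equation}

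For integers $i$ and $k\ge0$ with $i+k$ even, translate the block by $6bi$ in the first coordinate and by $k\Delta$ in the last one. The blocks in one row are disjoint. A seed in a tile of the window $A^\pm$ of block $(i,k)$ is admissible for block $(i\pm1,k+1)$.

Fix $N$. Let $G_k$ be the slab $k\Delta\le x_D\le N\Delta$, without the edges inside its bottom plane and with its top plane frozen. Truncate all these slabs at the same lateral distance, large enough to contain the blocks that can be reached from $(0,0)$. Let $\Sigma_k$ be a family of admissible seeds in row $k$, at most one per block. The lemma, with $O=G_{k+1}$, gives
\begin{equation}\label{iter}
\pi_{G_k}(\Sigma_k)\le\mathbb E\,\pi_{G_{k+1}}(\Sigma_{k+1}).
\end{equation}
Here each occupied block, independently and with probability at least $1-4\sqrt{\delta_2}$, supplies seeds to both neighboring blocks in the next row. If a block receives two seeds, we discard one.

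The occupied blocks thus dominate oriented site percolation of density $1-4\sqrt{\delta_2}$. When the density is close enough to one, this process survives forever from a single site with probability at least $1/2$ \cite{D}. We choose $\eta$ accordingly. This is legitimate because $\delta_2$ depends only on $\eta$ and $D$, and tends to zero with $\eta$.

In the last row, $\pi_{G_N}(\Sigma)=0$ unless $\Sigma$ is empty. Iterating (\ref{iter}) from the seed $S$ at the origin, we get $\pi_{G_0}(\{S\})\le1/2$ for every $N$. By monotonicity, $\ol M\ge1/2$ in every large finite half-box with plus boundary conditions. Finally, we apply (R1) to the edges inside $S$ in order to remove its wiring, and find
\begin{equation}
m_0(\beta')\ge\tfrac12\,p(\beta')^{Dn}>0 .
\end{equation}
Since $\beta'<\beta$ and $m_0$ is non-decreasing, the set where $m_0>0$ is open. The bulk magnetization is at least $m_0$, so $\beta_s\ge\beta_c$. This proves part (i).

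\section{Behavior at the transition point}

Let $x$ lie at depth $z$ on the vertical line through the origin. By the Griffiths inequalities, $\la\sigma_0\ra^+_{\mathbb H}$ is at least $\la\sigma_x\ra^+_{\mathbb H}$ times the product of $\tanh K_e$ along the segment from $0$ to $x$. The Harris inequality then gives
\begin{equation}
q_z\le m_z\le p^{-z}m_0 .
\end{equation}
By part (i), all these quantities vanish for $\beta\le\beta_s$. The plus and minus states then almost surely have equal one-point functions. By monotonicity the Gibbs state is unique.

The function $m_0=\inf_R\theta_R$ is an infimum of continuous non-decreasing functions of $\beta$, so it is right-continuous. It therefore tends to zero as $\beta\downarrow\beta_s$, and also as $\beta\downarrow\beta_c$. This proves part (ii).

We now turn to the bulk. The argument is modeled on the comparison between the interface tension and the wall free energy of the pure system \cite{FP}. The quantity $\ln(Z_N^+/Z_N^\pm)$ is twice the effective field on the lower exterior, regarded as one wired set, when the upper exterior is frozen. It can only increase if we wire all the interior sites with $x_D<0$ to the lower exterior.

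What remains is the upper half-box. Let $\psi(f)$ be the logarithm of its partition function in a field $f$. Let $g$ be the field due to the plus boundary, and let $k_x$ be the strength of the edge below a site $x$ of the plane $x_D=0$. Then
\begin{equation}
\ln(Z_N^+/Z_N^\pm)\le F(1),\qquad F(s)=\psi(g+sk)-\psi(g-sk).
\end{equation}
By (\ref{EM}) below, $F$ is concave for $s\ge0$. Since $F(0)=0$,
\begin{equation}
F(1)\le F'(0)=2\sum_{x:\,x_D=0}k_x\la\sigma_x\ra_g .
\end{equation}
The expectation on the right is taken with a free bottom face, so it is independent of $k_x$. Its average is at most $\theta_R$ for all $x$ farther than $R$ from the sides. Averaging, and letting first $N$ and then $R$ tend to infinity, we obtain
\begin{equation}\label{tension}
\Gamma(\beta)\le2\beta\ol J\,m_0(\beta).
\end{equation}
The Griffiths inequalities give $\Gamma\ge0$. Together with the behavior of $m_0$ at $\beta_c$, this proves part (iii).

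\section{Discussion}

\subsection{Dimension and strength of the disorder}

The variational calculation singles out $D=4$ and a finite range of disorder strengths \cite{TD}. Neither plays a role above. The disorder enters through its independence, its lattice symmetry and its finite mean.

The Ising nature of the spins enters through (\ref{conc}) and the Lee-Yang theorem. Some such input is unavoidable. The FK monotonicity properties also hold for Potts models with many states, whose interface tension does jump \cite{LMR}.

\subsection{Scope of the result}

We have treated the lattice Ising model with random bonds. The soft-spin Hamiltonian used in \cite{TD} to describe it is not covered by our proof. The proof gives no critical exponent. It also does not show that $\beta_s=\beta_c$, although none of the statements made at $\beta_c$ requires this equality.

The main limitation concerns the bulk magnetization. We have not excluded that it is positive at $\beta_c$ for $D\ge3$. If it were, the two ordered states would have zero interface tension, and cutting the bonds across a single plane would destroy the order on both sides. Percolation was in a similar position between \cite{BGN} and the recent work \cite{perc}.

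The obstacle is that bricks must not overlap their predecessors, while bulk order only gives information about a seed surrounded on all sides. The connection inequality that overcomes this in percolation has been extended to random-cluster measures \cite{JLS}, and so holds in each sample. Its use requires a bound at every relay point, whereas a random sample contains rare unfavorable regions. We have not found a disorder-averaged version of it.

\subsection{Conclusion}

In the variational solution, the ferromagnet appears as a locally stable state with a finite magnetization and a finite correlation length. On physical grounds, a domain wall in such a state has a positive free energy per unit area. The theorem shows that the random Ising ferromagnet has no state with this property at its critical temperature, and that a semi-infinite sample orders continuously. The susceptibility bound of \cite{K} removed the proposed spin-glass transition. The present result removes the proposed first-order transition, in the sense of a jump of the interface tension or of the surface order.

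\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{}

Let $C_f(x,y)$ be the connected two-point function of a finite Ising ferromagnet in a real field $f$. We show that
\begin{equation}\label{EM}
C_{t+g}(x,y)\le C_{t-g}(x,y)\qquad\mbox{for all fields }t,g\ge0 .
\end{equation}
The method is that of Ellis and Monroe \cite{EMo}. Take four independent replicas, $\sigma^1,\sigma^2$ in the field $t+g$ and $\sigma^3,\sigma^4$ in the field $t-g$. Make the orthogonal change of variables
\begin{equation}
\begin{array}{ll}
a=\frac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),&
b=\frac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\[1mm]
c=\frac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),&
d=\frac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).
\end{array}
\end{equation}
The exponent of the Boltzmann weight becomes
\begin{equation}
\sum_{\la xy\ra}K_{xy}(a_xa_y+b_xb_y+c_xc_y+d_xd_y)+2\sum_x(t_xa_x+g_xb_x),
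\end{equation}
in which all coefficients are non-negative.

At one site, eight of the sixteen states have one variable equal to $\pm2$ and the others zero. The other eight are the vectors in $\{\pm1\}^4$ with $abcd=1$. The sum of any monomial over either group is non-negative. Expanding the exponential, we conclude that $\la c_xd_y\ra\ge0$. Since $\la c_xd_y\ra=\frac12[C_{t-g}(x,y)-C_{t+g}(x,y)]$, this is (\ref{EM}).

Now let $g$ be the field that a wired set $S$ exerts on the other spins when $\sigma_S=+1$, and let $\psi$ be the logarithm of their partition function. Then $h(t)=\frac12[\psi(t+g)-\psi(t-g)]$, so that
\begin{equation}
\frac{\partial^2h}{\partial t_x\partial t_y}
=\tfrac12\,[C_{t+g}(x,y)-C_{t-g}(x,y)]\le0 .
\end{equation}
Integration gives (\ref{conc}), and infinite fields are obtained as limits. The case $x=y$ also shows that $\zeta=e^{-2h}$ is convex in each $t_x$.

\section{}

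Here we derive (\ref{w1}) and (\ref{w2}). By the Lee-Yang theorem \cite{LY}, the partition function of a finite ferromagnet does not vanish when all the fields have positive real part. By Hurwitz's theorem, this remains true when some of the fields are fixed at non-negative real values instead.

Add a complex field $s$ on the sides of a brick, or on both the top and the sides. Let $Z_\pm(s)$ be the partition functions with $\sigma_S=\pm1$. For ${\rm Re}\,s>0$ and ${\rm Re}\,w>0$, neither $Z_+$ nor $e^wZ_++e^{-w}Z_-$ vanishes. Hence $\zeta=Z_-/Z_+$ is analytic for ${\rm Re}\,s>0$. It also satisfies $|\zeta|\le1$, since otherwise we could solve $e^{2w}=-\zeta$. The average $\ol\zeta$ has the same two properties.

By Vitali's theorem, a sequence of such functions that converges to a constant on a real half-line converges to that constant for every $s>0$.

Freezing the top and the sides of $B(L+1,H+1)$ produces fields on the top and the sides of $B(L,H)$. These fields are independent of each other and of the inner couplings. Their means are at most $s_1=D\beta\ol J$. Applying Jensen's inequality in one field at a time, we get
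\begin{equation}
z(L,H;\infty,\infty)\le z(L,H;s,s)\le z(L+1,H+1;\infty,\infty)\qquad(s\ge s_1).
\end{equation}
As $L,H\to\infty$ the outer terms increase to a common limit, which is at most $\eta$ by (\ref{seed}). The middle term therefore has this limit for all $s>0$. Taking $s=t$ gives (\ref{w1}).

For fixed $H\ge n_0$, the same argument applied to the sides alone gives
\begin{equation}
z(L,H;t,\infty)\le z(L,H;t,s)\le z(L+1,H;t,\infty)\qquad(s\ge s_1).
\end{equation}
Thus $\lim_{L\to\infty}z(L,H;t,s)$ exists and does not depend on $s>0$. By (\ref{w1}) it is at most $2\eta$.

It remains to produce a small side field out of the top field. To each vertical line in the sides of $B(L,H)$, assign an adjacent line in the sides of $B(L+1,H)$. Different lines receive different partners. The inner line is joined to the ghost if the following are all open: the edges of the outer line, the edges between the two lines, and the ghost edge at the top of the outer line.

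By (R1) we may regard these events as independent, each of probability at least $p^{2H}\tanh t$. Choose $s>0$, independent of $L$, such that $1-e^{-2Hs}\le p^{2H}\tanh t$. Then (R2) and $\ol\zeta\le\pi\le2\ol\zeta$ give
\begin{equation}
z(L+1,H;t,0)\le2\,z(L,H;t,s),
\end{equation}
and (\ref{w2}) follows.

\section{}

We construct the elementary move. Write $x=x_1$ and $y=x_D$, and call these directions east and north. Bricks may be rotated. All windows are placed so that every coordinate increases along the chain.

Two kinds of steps are available from (\ref{crit}). A {\it top step} of length $H'\in[H,2H]$ advances the center of the seed by $H'+1$ along the axis of the brick. Each other coordinate increases by between $1$ and $L$.

A {\it side step} of half-width $\ell$ advances the center by $\ell+1$ through the chosen side, and by between $1$ and $2H$ along the axis. Each remaining coordinate increases by between $1$ and $\ell$. The next brick points in the direction of the exit.

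The lower bounds hold because the center of a seed is at distance at least $r\ge1$ from the border of its tile. The chain has three stages.

{\it First stage.} Make two northward top steps of length $2H$. The seed is then at $y=4H+2$ and at some $x=a>0$. Make a side step of half-width $L-1$ with exit to the east. These three bricks lie one above the other. Together with their tiles they are contained in
\begin{equation}
Q=\{x\le a+L,\ \ y\le6H+2\}.
\end{equation}
The new seed has $x=a+L$ and a height $y_1\in[4H+3,\,6H+2]$.

{\it Second stage.} If $L>3H$, make one side step of half-width $3H$ with exit to the north. If $L\le3H$, make two eastward top steps of length $2H$, followed by a side step of half-width $L-1$ with exit to the north.

In both cases the boxes and tiles lie in $\{x>a+L\}$, so they avoid $Q$. The boxes occupy successive ranges of $x$, and they stay at heights at least $y_1-3H>0$. Let $y_2$ be the height of the last seed. Each top step raises the center by at least one, so the whole stage lies in $\{y\le y_2\}$. Also $4H\le y_2\le15H+2\le16H$.

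{\it Third stage.} Make northward top steps until the top of the last brick is exactly at height $17H$. This requires writing $17H+1-y_2$ as a sum of integers from $[H+1,2H+1]$. Every integer not less than $H+1$ has such a representation, and here at most 13 terms are needed.

These boxes lie in $\{y>y_2\}$, so they avoid the second stage. They also avoid $Q$. If $L>3H$, this is because $y_2=y_1+3H+1>6H+2$. If $L\le3H$, it is because their centers have $x>a+L+4H$, while their half-width is $L\le3H$.

Every branch has at most $3+3+13=19$ bricks. Each step displaces each horizontal coordinate by at most $3\rho$, and each brick extends horizontally by at most $3\rho$ from the center of its seed. The chain therefore stays in $B(60\rho,17H)$.

The last window has non-negative horizontal coordinates. It satisfies $x\ge L=\rho$ if $L>3H$, and $x\ge L+4H\ge\rho$ otherwise. It is thus contained in the window $W$ of (\ref{W}).

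\end{document}
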